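\documentclass[12pt]{amsart}
\usepackage[all]{xy}
\usepackage{amsfonts, amsthm, amssymb, amsmath}

\newtheorem{defn}{Definition}[section]
\newtheorem{prop}[defn]{Proposition}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{rmk}[defn]{Remark}

\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\Q{{\mathbb Q}}
\def\V{{\mathbb V}}
\def\cA{{\mathcal A}}
\def\cD{{\mathcal D}}
\def\cK{{\mathcal K}}
\def\cO{{\mathcal O}}
\def\cQ{{\mathcal Q}}
\def\cR{{\mathcal R}}
\def\cS{{\mathcal S}}
\def\cT{{\mathcal T}}
\def\cU{{\mathcal U}}
\def\cV{{\mathcal V}}
\def\cW{{\mathcal W}}
\def\bw{{\textstyle\bigwedge}}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\im}{im}

\begin{document}
\title[Linear sections of Grassmannians]{Chow groups and coniveau of linear sections of Grassmannians}
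\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Laterveer's conjecture on the Chow groups of Pl\"ucker hypersurfaces for $\Gr(3,n)$, $n\ge 7$, and for $\Gr(4,n)$ and $\Gr(5,n)$ with $n$ odd. The result holds for linear sections of any codimension, and it implies the generalised Hodge conjecture for the very general linear sections of these Grassmannians. For an arbitrary Grassmannian $\Gr(k,n)$ we extend the known range of triviality of the Chow groups by about $2\sqrt{k}$.
\end{abstract}

\maketitle

\section{Introduction}

Linear sections of Grassmannians are a classical source of Fano varieties whose cohomology has large Hodge coniveau. Let
$$
X=G\cap H\subset\P(\bw^k\C^n)
$$
be a smooth hyperplane section of $G=\Gr(k,n)$, of dimension $d$. Bernardara, Fatighenti and Manivel \cite[Thm. 3]{BFM} showed that if $k>2$ and $n>3k$, the Hodge coniveau
$$
\min\{p\ |\ h^{p,d-p}(X)\ne 0\}
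$$
of $H^d(X,\Q)$ equals $n-1$. According to the generalised Hodge conjecture, $H^d(X,\Q)$ should then be supported on a closed algebraic subset of codimension $n-1$. The counterpart of this statement for Chow groups is a conjecture of Laterveer \cite[Conj. 1.2]{Laterveer}:
\begin{equation}
\label{eq:conjecture}
\CH_l(X)_{\rm hom}\otimes\Q=0\quad\mbox{for all }l\le n-2.
\end{equation}

The usual way to prove such a result is to use linear subspaces, as in the work of Esnault, Levine and Viehweg \cite{ELV} and Otwinowska \cite{Otwinowska} on hypersurfaces in projective space. If $k\le n/2$ the linear subspaces of $G$ have dimension at most $n-k$, which is less than the expected coniveau. Voisin \cite[Thm. 2.4]{Voisin15} proved (\ref{eq:conjecture}) for $\Gr(3,10)$ by means of the Debarre--Voisin fourfold. Laterveer \cite{Laterveer} proved the vanishing for $l\le n-k$ in general, and obtained the full range in some cases of small dimension.

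In this paper we prove the conjecture for three infinite series of Grassmannians, and we improve the bound for all the others. We allow linear sections of any codimension, which may be singular or of excess dimension. Since $\Gr(k,n)\cong\Gr(n-k,n)$, we can take $k\le n/2$.

\medskip
{\bf Theorem.} {\em Let $3\le k\le n/2$, and let $X$ be the intersection of $G=\Gr(k,n)$ with a linear subspace of codimension $c\ge 1$ in the Pl\"ucker embedding.
\begin{enumerate}
\item[a)] Suppose that $k=3$ and $n\ge 7$, or that $k\in\{4,5\}$ and $n$ is odd, or that $k=4$ and $n\in\{8,10\}$. Then
$$
\CH_l(X)\otimes\Q\to\CH_l(G)\otimes\Q
$$
is an isomorphism for all $l<n-c$. In particular (\ref{eq:conjecture}) holds.
\item[b)] In these cases, suppose that $X$ is smooth of dimension $d=k(n-k)-c$ and that $d>2(n-c)\ge 0$. Then $H^d(X,\Q)$ has Hodge coniveau $n-c$ and is supported in codimension $n-c$. If $X$ is very general, the generalised Hodge conjecture holds for $X$.
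\item[c)] For arbitrary $k$ and $n$, let $i$ be the largest integer such that
$$
i\equiv n-k+1\ (2),\qquad (i-1)(i-2)\le 4(k-2).
$$
Then the map in {\rm a)} is an isomorphism for all $l<n-k+i-c$.
\end{enumerate}}

\medskip
The range in a) is optimal under the hypotheses of b). In c) we have $i>2\sqrt{k-2}-\frac12$, and $i\ge 3$ as soon as $k\ge 4$; the bound of \cite{Laterveer} corresponds to $c=1$, $i=2$. We do not prove (\ref{eq:conjecture}) for the remaining Grassmannians; see Remark \ref{rmk:limit}.

The proof replaces $G$ by a projective bundle $Y$ over a flag variety. The fibres of $Y$ are mapped to linear subspaces of the Pl\"ucker space that are much larger than those contained in $G$. We use the {\em Fourier transformation} and the local intersection cohomology of Pfaffian varieties to show that $G$ is a support in the decomposition theorem for the map $Y\to\P(\bigwedge^k\C^n)$. Following Corti and Hanamura \cite{CH}, we lift this summand to algebraic correspondences. They embed the Chow groups of every linear section of $G$ in those of the corresponding section of $Y$, which are easy to compute.

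The idea of passing to a smaller Grassmannian through a flag variety is taken from the ``jumps'' of \cite{BFM}. For $k=3$ the degeneracy loci that occur in Section \ref{subsec:even} have been studied in \cite{DFMR,BFM}. Fourier transforms of intersection complexes on spaces of matrices were used by Chen, Vilonen and Xue \cite{CVX} to compute the cohomology of varieties of linear subspaces in intersections of two quadrics.

\medskip
{\bf Notation and conventions.} We work over $\C$. From now on Chow groups, homology and cohomology have rational coefficients. The projective space $\P(E)$ parametrises lines in $E$. The intersection complex $\IC_Z$ is normalised to be perverse. We fix a vector space $V$ of dimension $n$ and an integer $k$ with $3\le k\le n/2$, and write
$$
W=\bw^kV,\quad \P=\P(W),\quad G=\Gr(k,V)\subset\P,\quad g=k(n-k).
$$
If $\Lambda\subset W^\vee$ is a subspace of dimension $c\ge 1$, its zero locus is denoted by $\P_\Lambda\subset\P$. A {\em smooth linear section of codimension $c$} is a transversal intersection $G\cap\P_\Lambda$.

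\section{Correspondences on Chow groups}

\subsection{Chow groups and Hodge numbers}

We write $N^\gamma H^d(X)$ for the subspace of classes supported in codimension $\gamma$. The following result is a consequence of the generalised decomposition of the diagonal \cite[Thm. 10.29]{Voisin03}.

\begin{thm}[Bloch--Srinivas, Paranjape, Laterveer]
\label{thm:diagonal}
Let $X$ be a smooth projective variety of dimension $d$. If the cycle class map is injective on $\CH_l(X)$ for all $l<\gamma$, then $H^d(X)$ is spanned by $N^\gamma H^d(X)$ and classes of algebraic cycles. In particular $h^{p,d-p}(X)=0$ if $p<\gamma$ and $2p\ne d$.
\end{thm}

If $X\subset G$ is a smooth linear section of dimension $d$, the Lefschetz theorems show that $H^*(X)$ is the direct sum of the vanishing cohomology $H^d_{\rm van}(X)$ and the image of $H^*(G)$. The latter consists of algebraic classes.

\begin{prop}
\label{prop:Hodge}
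Let $X\subset G$ be a smooth linear section of codimension $c$ and dimension $d$, with $1\le c\le n$ and $d>2(n-c)$. Then $h^{p,d-p}(X)\ne 0$ for some $p\le n-c$.
\end{prop}

\begin{proof}
The Hodge numbers of $X$ only depend on $c$, and we use descending induction on $c$. If $c=n$, the canonical bundle of $X$ is trivial and we take $p=0$.

Suppose that $c<n$. Choose a Lefschetz pencil of hyperplane sections of a smooth linear section of codimension $c-1$. Let $X'$ be its base locus and let $f:\tilde X\to\P^1$ be the fibration obtained by blowing up $X'$. Since $d-1>2(n-c-1)$, the induction hypothesis gives $p\le n-c-1$ such that $h^{p,d-1-p}(X')\ne 0$. Hence $H^{d+1}(\tilde X)$ has a nonzero component of type $(p+1,d-p)$, and $p+1\ne d-p$.

Let $j$ be the inclusion of the set of regular values of $f$ in $\P^1$, and let $\V$ be the local system of vanishing cohomology. By the decomposition theorem for Hodge modules \cite{Saito}, $H^{d+1}(\tilde X)$ is the direct sum of $H^1(\P^1,j_*\V)$, of terms coming from constant local systems of algebraic classes, and of summands of the groups $H^{d+1}(X_t)$ for the nodal fibres $X_t$. The terms of the last two kinds only have Hodge types $(a,a)$. For $H^{d+1}(X_t)$ this holds because the specialisation map to a nearby fibre has a kernel of dimension at most one. So the type $(p+1,d-p)$ occurs in $H^1(\P^1,j_*\V)$.

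Let $\cV$ be the filtered flat bundle associated to $\V$. The Hodge filtration of $H^1(\P^1,j_*\V)$ is induced by the subcomplexes $F^a\cV\to\Omega^1\otimes F^{a-1}\cV$ of the de Rham complex \cite{Zucker}. If $F^{p+2}\cV=\cV$, then $F^{p+2}$ is the whole cohomology group, a contradiction. Hence the smooth fibres of $f$ have a nonzero Hodge number $h^{p',d-p'}$ with $p'\le p+1\le n-c$.
\end{proof}

\subsection{Lifting a direct summand}

Let $Y$ be a smooth connected projective variety of dimension $d_Y$ and let $\pi:Y\to\P$ be a morphism. Put $\Sigma=\pi^{-1}(G)$, so that we have a cartesian square
$$
\xymatrix{
\Sigma \ar[r]^{\iota} \ar[d]_{\bar\pi} & Y \ar[d]^{\pi} \\
G \ar[r] & \P.
}
$$

\begin{prop}
\label{prop:retract}
Suppose that $H_*(\Sigma)$ is spanned by algebraic cycles, and that $\Q_G[-2(d_Y-g-t)]$ is a direct summand of $R\pi_*\Q_Y$ for some integer $t$. Then for every closed subset $Z\subset\P$ and every $l$ there exist maps
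$$
\CH_l(G\cap Z)\xrightarrow{\ u\ }\CH_{l+t}(\pi^{-1}(Z))\xrightarrow{\ v\ }\CH_l(G\cap Z)
$$
such that $v\circ u={\rm id}$. They commute with the pushforward maps associated to an inclusion $Z\subset Z'$.
\end{prop}

\begin{proof}
Put $a=d_Y-g-t$. Since $Y$ and $G$ are smooth, adjunction and proper base change give
\begin{eqnarray*}
\Hom(\Q_G[-2a],R\pi_*\Q_Y) & = & H^{2a}_\Sigma(Y)\ =\ H_{2(g+t)}(\Sigma),\\
\Hom(R\pi_*\Q_Y,\Q_G[-2a]) & = & H_{2(d_Y-t)}(\Sigma).
\end{eqnarray*}
The composition of two such morphisms is obtained by intersecting the two classes in $Y$ and pushing the result forward to $H_{2g}(G)={\rm End}(\Q_G)$; cf. \cite[\S 2]{CH}. Represent the inclusion of the summand and a retraction by cycles $z\in\CH_{g+t}(\Sigma)$ and $z'\in\CH_{d_Y-t}(\Sigma)$. As $\CH_g(G)=H_{2g}(G)$, we have
$$
\bar\pi_*(z'\cdot_\iota z)=[G]\in\CH_g(G).
$$
Here $\cdot_\iota$ is the refined intersection product associated to a morphism with smooth target \cite[\S 8.1]{Fulton}. Define
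$$
u(\alpha)=\iota_*(z\cdot_{\bar\pi}\alpha),\qquad v(\beta)=\bar\pi_*(z'\cdot_\iota\beta).
$$
Both products are cycle classes on $\Sigma\cap\pi^{-1}(Z)$. Refined Gysin maps commute with each other and with proper pushforward \cite[Thms. 6.2 and 6.4]{Fulton}. This gives the compatibility with inclusions, and the identity
$$
v(u(\alpha))=\bar\pi_*\big((z'\cdot_\iota z)\cdot_{\bar\pi}\alpha\big)=\bar\pi_*(z'\cdot_\iota z)\cdot\alpha=\alpha. \qedhere
$$
\end{proof}

\subsection{Families of linear spaces}

Let $B$ be a flag variety and let $\cS\subset W\otimes\cO_B$ be a subbundle of rank $e$. We now take $Y=\P(\cS)\subset B\times\P$, with projections $q:Y\to B$ and $\pi:Y\to\P$. Write $\xi$ for the pullback of the hyperplane class. For a subspace $\Lambda\subset W^\vee$ of dimension $c\ge 1$ we put
$$
Y_\Lambda=\pi^{-1}(\P_\Lambda),\qquad
\cT_\Lambda=\{(b,[\omega])\in B\times\P(\Lambda)\ |\ \omega|_{\cS_b}=0\}.
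$$

\begin{prop}
\label{prop:linear}
The map $\CH_l(Y_\Lambda)\to\CH_l(Y)$ is an isomorphism for $l<e-c$. If $\CH_0(\cT_\Lambda)=\Q$, it is also an isomorphism for $l=e-c$.
\end{prop}

\begin{proof}
We may assume that $0\le l\le e-c$. By the projective bundle formula
\begin{equation}
\label{eq:bundle}
\CH_l(Y)=\bigoplus_{r=0}^{l}\xi^{e-1-r}\cdot q^*\CH_{l-r}(B).
\end{equation}
Let $\lambda^!$ be the refined Gysin map of the embedding $\lambda:\P_\Lambda\to\P$. For $0\le r<e-c$ define
$$
\varphi_r:\CH_{l-r}(B)\to\CH_l(Y_\Lambda),\qquad \varphi_r(\beta)=\xi^{e-1-c-r}\cdot\lambda^!q^*\beta.
$$
The image of $\varphi_r(\beta)$ in $\CH_l(Y)$ is $\xi^{e-1-r}\cdot q^*\beta$.

Let $Z\subset Y_\Lambda$ be an irreducible subvariety of dimension $l$. Put $C=q(Z)$ and $r=l-\dim C$, and suppose that $r<e-c$. The fibre of $Y_\Lambda$ over the generic point of $C$ is a projective space. The class $\varphi_r([C])$ is defined on the part of $Y_\Lambda$ over $C$, and by the excess intersection formula it restricts to the class of an $r$-plane in this fibre. The restriction of $[Z]$ is a multiple $\nu$ of the same class. By the localisation sequence, $[Z]-\nu\varphi_r([C])$ is rationally equivalent to a cycle lying over a proper closed subset of $C$.

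If $l<e-c$, the condition $r<e-c$ always holds. By induction on $\dim C$, the images of the maps $\varphi_r$ span $\CH_l(Y_\Lambda)$, and the first statement follows from (\ref{eq:bundle}).

If $l=e-c$, the condition fails only when $C$ is a point. So $\CH_l(Y_\Lambda)$ is spanned by the images of the $\varphi_r$ and the classes $\ell_b$ of $(e-c)$-planes contained in the fibres of $Y_\Lambda\to B$. The fibre over $b$ contains such a plane if and only if $b$ lies in the image of $\cT_\Lambda$. Now $Y_\Lambda\times_B\cT_\Lambda$ is the zero locus in $Y\times_B\cT_\Lambda$ of a section of the vector bundle
$$
(\Lambda/\cO_{\P(\Lambda)}(-1))^\vee\otimes\cO_Y(\xi)
$$
of rank $c-1$. Flat pullback, the localised top Chern class of this section \cite[\S 14.1]{Fulton} and pushforward to $Y_\Lambda$ define a homomorphism $\CH_0(\cT_\Lambda)\to\CH_{e-c}(Y_\Lambda)$ that sends $(b,[\omega])$ to $\ell_b$. If $\CH_0(\cT_\Lambda)=\Q$, there is therefore exactly one class $\ell_b$. It maps to a generator of the summand $r=e-c$ of (\ref{eq:bundle}), which is $\CH_0(B)=\Q$. This proves the second statement.
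\end{proof}

\section{Fourier transformation}

\subsection{Pfaffian varieties}

Let $E$ be a complex vector space. The Fourier--Sato transformation $\Phi$ is an equivalence between the categories of monodromic constructible complexes on $E$ and on $E^\vee$. We normalise it so that it preserves perverse sheaves. It has the following properties; see \cite{Brylinski} and \cite[\S\S 3.7, 5.5 and 10.3]{KS}.
\begin{itemize}
\item It preserves characteristic varieties, if we identify both $T^*E$ and $T^*E^\vee$ with $E\times E^\vee$.
\item Let $S$ be the total space of a subbundle of the trivial bundle with fibre $E$ over a smooth projective variety, and let $S^\perp$ be its annihilator. If $\sigma:S\to E$ and $\sigma^\perp:S^\perp\to E^\vee$ are the projections, then
$$
\Phi(R\sigma_*\Q_S[\dim S])\simeq R\sigma^\perp_*\Q_{S^\perp}[\dim S^\perp].
$$
\end{itemize}

We apply this to $E=\bigwedge^2Q$, where $Q$ is a vector space of dimension $m=2h+\epsilon$, $\epsilon\in\{0,1\}$. Let $D_s\subset E$ and $D'_s\subset E^\vee$ be the loci of elements of rank at most $2s$. They have dimension
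$$
\delta_s=s(2m-2s-1),\qquad 0\le s\le h.
$$
The following results go back to Boe \cite{Boe} and Boe--Fu \cite{BF}. They are stated in this form in \cite[\S\S 1 and 6]{LR}.

\begin{thm}
\label{thm:Pfaffian}
\begin{enumerate}
\item[(i)] The characteristic variety of $\IC_{D_s}$ is the conormal variety of $D_s$.
\item[(ii)] The stalk of $\IC_{D_s}$ at the origin is given by a Gaussian binomial coefficient:
$$
\sum_j\dim{\mathcal H}^{j-\delta_s}(\IC_{D_s})_0\,x^j=\binom{h}{s}_{x^4}.
$$
\end{enumerate}
\end{thm}

Suppose that $s\ge 1$. Near a point of rank two, $D_s$ is the product of a smooth variety and the locus $D_{s-1}\subset\bigwedge^2\C^{m-2}$. Hence the highest nonzero cohomology group of the stalk of $\IC_{D_s}$ at such a point has degree
\begin{equation}
\label{eq:top}
-\delta_s+4(s-1)(h-s).
\end{equation}

Let $i$ be an integer such that $1\le i\le m-1$ and $m-i$ is odd, and define $s$ by
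\begin{equation}
\label{eq:s}
2s=i+1-\epsilon.
\end{equation}
Then $1\le s\le h$. If $K\subset Q$ is a subspace of dimension $i$, we write $K\wedge Q$ for the kernel of $\bigwedge^2Q\to\bigwedge^2(Q/K)$. Consider
$$
\sigma:S=\{(K,\psi)\in\Gr(i,Q)\times E\ |\ \psi\in K\wedge Q\}\to E.
$$

\begin{prop}
\label{prop:Fourier}
The perverse sheaf ${^p}H^i(R\sigma_*\Q_S[\dim S])$ has a simple direct summand with support $D_s$.
\end{prop}

\begin{proof}
The annihilator $S^\perp$ consists of the pairs $(K,\theta)$, where $\theta$ is an alternating form on $Q$ and $K\subset\ker\theta$. Since $Q/K$ has odd dimension, $\theta$ has rank at most $m-i-1=2(h-s)$. So the image of $\sigma^\perp$ is $D'_{h-s}$, and $\sigma^\perp$ is a $\P^i$-bundle over the open orbit of $D'_{h-s}$. By the decomposition theorem \cite{BBD}, the top cohomology of the fibres gives a direct summand $\IC_{D'_{h-s}}[-i]$ of $R\sigma^\perp_*\Q_{S^\perp}[\dim S^\perp]$. Hence $P=\Phi^{-1}(\IC_{D'_{h-s}})$ is a simple direct summand of the perverse sheaf in the statement.

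The conormal space of $D_s$ at an element $\psi$ of rank $2s$ is $\bigwedge^2(\im\psi)^\perp$, and its general element has rank $2(h-s)$. So the conormal varieties of $D_s$ and $D'_{h-s}$ coincide in $E\times E^\vee$. By Theorem \ref{thm:Pfaffian} (i) this variety is the characteristic variety of $P$, and the support of $P$ is $D_s$.
\end{proof}

\subsection{Application to the Grassmannian}
\label{subsec:Grass}

Let $B_0=\Gr(k-2,V)$, with tautological subbundle $\cU$ and quotient bundle $\cQ$. From now on
$$
m={\rm rank}\,\cQ=n-k+2,
$$
so that $\dim B_0=(k-2)m$ and $g=k(m-2)$. The exterior product identifies
$$
\cW=\det\cU\otimes\bw^2\cQ
$$
with a subbundle of $W\otimes\cO_{B_0}$. Let $\mu:\P(\cW)\to\P$ be the induced map, and let $\cD_r\subset\P(\cW)$ be the locus of bivectors of rank at most $2r$.

Let $u$ be a generator of $\det U$ and let $\psi\in\bigwedge^2(V/U)$ be nonzero. If $\psi$ has rank two, then $u\wedge\psi$ is decomposable. If $\psi$ has rank at least four, it is not divisible by a vector, so
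$$
\{v\in V\ |\ v\wedge u\wedge\psi=0\}=U.
$$
Hence $\mu^{-1}(G)=\cD_1$ is a $\Gr(k-2,k)$-bundle over $G$, and $\mu$ is injective on the complement of $\cD_1$.

We keep the integers $i$ and $s$ of (\ref{eq:s}), and put
$$
\kappa=2(k-2)-\binom{i-1}{2}.
$$

\begin{prop}
\label{prop:support}
If $\kappa\ge 0$, then $\Q_G[g-\kappa]$ is a direct summand of $R\mu_*\IC_{\cD_s}$.
\end{prop}

\begin{proof}
By the decomposition theorem, $R\mu_*\IC_{\cD_s}$ is a direct sum of shifted simple perverse sheaves. They are equivariant for the connected group $\GL(V)$. Since $G$ is homogeneous and simply connected, the summands with support in $G$ are shifts of $\Q_G$. Over the complement of $G$, the map $\mu$ is a homeomorphism onto its image. So there is no other summand if $s=1$, and the only other summand is $\IC_{\mu(\cD_s)}$ if $s\ge 2$. By the support condition and homogeneity, the stalks of $\IC_{\mu(\cD_s)}$ at the points of $G$ are then concentrated in degrees $<-g$. It therefore suffices to show that the stalk of $R\mu_*\IC_{\cD_s}$ at a point $x\in G$ is nonzero in degree $\kappa-g$.

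The fibre $F=\mu^{-1}(x)\cong\Gr(k-2,k)$ is simply connected of dimension $2(k-2)$, and it is contained in the orbit $\cD_1$. Hence the cohomology sheaves of $\IC_{\cD_s}|_F$ are constant. Locally over $B_0$, the variety $\cD_s$ is a product with fibre $\P(D_s)$. By (\ref{eq:top}), the highest nonzero cohomology sheaf has degree $-\dim\cD_s+4(s-1)(h-s)$. Its top cohomology group on $F$ is a corner term of the hypercohomology spectral sequence, so $H^\tau(F,\IC_{\cD_s}|_F)\ne 0$ for
$$
\tau=-\dim\cD_s+4(s-1)(h-s)+4(k-2).
$$
Since $\dim\cD_s=(k-2)m+s(2m-2s-1)-1$, we find
$$
\tau+g=2(k-2)-(s-1)(2s-3+2\epsilon).
$$
By (\ref{eq:s}) the last product equals $\binom{i-1}{2}$ for both values of $\epsilon$. Hence $\tau=\kappa-g$.
\end{proof}

Let $B=\Gr(i,\cQ)$ be the relative Grassmannian over $B_0$, with tautological subbundle $\cK\subset\cQ$. It is a two-step flag variety of $V$. The subbundle
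$$
\cS=\det\cU\otimes(\cK\wedge\cQ)\subset W\otimes\cO_B
$$
has rank $e=i(m-i)+\binom{i}{2}$. With $Y=\P(\cS)$ we obtain a commutative diagram
$$
\xymatrix{
Y \ar[r]^-{\rho} \ar[d]_{q} & \P(\cW) \ar[r]^-{\mu} \ar[d] & \P \\
B \ar[r] & B_0 &
}
$$
and we put $\pi=\mu\circ\rho$.

\begin{cor}
\label{cor:retract}
If $\kappa\ge 0$, the map $\pi$ satisfies the hypotheses of Proposition \ref{prop:retract} with
$$
t=e-(n-k+i).
$$
\end{cor}

\begin{proof}
Locally over $B_0$, the map $\rho$ is the product of the identity of the base and the projectivisation of $\sigma$. By Proposition \ref{prop:Fourier}, the semisimple perverse sheaf ${^p}H^i(R\rho_*\Q_Y[d_Y])$ has a summand with support $\cD_s$. This summand is the intersection complex of a $\GL(V)$-equivariant local system on the orbit $\cD_s\setminus\cD_{s-1}$. The stabiliser of a point of this orbit is an extension of $\GL_{k-2}\times\GSp_{2s}\times\GL_{m-2s}$ by a unipotent group. As it is connected, the local system is constant. So $\IC_{\cD_s}[-i]$ is a direct summand of $R\rho_*\Q_Y[d_Y]$, and Proposition \ref{prop:support} shows that
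$$
\Q_G[-(d_Y-g+\kappa+i)]
$$
is a direct summand of $R\pi_*\Q_Y$. From $d_Y=(k-2)m+i(m-i)+e-1$ we get
$$
d_Y-g=2e-2m+2k-1-\binom{i}{2},
$$
hence
$$
d_Y-g-\kappa-i=2(e-m-i+2)=2t.
$$
So $d_Y-g+\kappa+i=2(d_Y-g-t)$, as required.

The set $\Sigma=\pi^{-1}(G)$ is closed in $B\times G$ and stable under $\GL(V)$. Its fibre over a point of $G$ is stable under a parabolic subgroup, hence is a union of Schubert cells of $B$. Moreover $\Sigma\to G$ is trivial over every Schubert cell of $G$. So $\Sigma$ has a paving by affine spaces, and its homology is spanned by algebraic cycles \cite[Example 19.1.11]{Fulton}.
\end{proof}

\section{Main result}

\subsection{The general bound}

\begin{thm}
\label{thm:general}
Let $X=G\cap\P_\Lambda$, with $\dim\Lambda=c\ge 1$. Let $i\ge 1$ be an integer such that $i\equiv n-k+1\ (2)$ and $(i-1)(i-2)\le 4(k-2)$. Then
$$
\CH_l(X)\to\CH_l(G)
$$
is an isomorphism for $l<n-k+i-c$. If the variety $\cT_\Lambda$ associated to the bundle $\cS$ of Section \ref{subsec:Grass} satisfies $\CH_0(\cT_\Lambda)=\Q$, the same holds for $l=n-k+i-c$.
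\end{thm}

\begin{proof}
The hypotheses say that $m-i$ is odd and $\kappa\ge 0$. Since $k(k-1)>4(k-2)$, they imply that $i\le k\le m-1$. We apply Corollary \ref{cor:retract} and Proposition \ref{prop:retract} to the inclusion $\P_\Lambda\subset\P$ and obtain a commutative diagram
\begin{equation}
\label{eq:diagram}
\vcenter{\xymatrix{
\CH_l(X) \ar[r]^-{u} \ar[d] & \CH_{l+t}(Y_\Lambda) \ar[r]^-{v} \ar[d] & \CH_l(X) \ar[d] \\
\CH_l(G) \ar[r]^-{u} & \CH_{l+t}(Y) \ar[r]^-{v} & \CH_l(G)
}}
\end{equation}
in which both horizontal compositions are the identity. If the middle vertical map is injective (resp. bijective), then so are the outer ones. As $e-c-t=n-k+i-c$, the result follows from Proposition \ref{prop:linear}.
\end{proof}

This proves part c) of the theorem in the introduction.

\begin{cor}
\label{cor:odd}
If $k\in\{3,4,5\}$ and $n$ is odd, then $\CH_l(X)\to\CH_l(G)$ is an isomorphism for all $l<n-c$.
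\end{cor}

\begin{proof}
Take $i=k$. The parity condition holds because $n$ is odd, and the inequality holds because $k-1\le 4$.
\end{proof}

\subsection{The case of even $n$}
\label{subsec:even}

In this subsection we assume that $k=3$ and $n\ge 8$ is even, or that $k=4$ and $n\in\{8,10\}$. The integer $i=k-1$ satisfies the conditions of Theorem \ref{thm:general}, and we use the corresponding bundle $\cS$.

A form $\omega\in W^\vee$ induces for every $U\in B_0$ an alternating form $\omega_U$ on $V/U$ with values in $\det U^\vee$. It vanishes on the fibre of $\cS$ at $(U,K)$ if and only if $K\subset\ker\omega_U$. As the corank of $\omega_U$ has the parity of $k$, such a subspace $K$ exists if and only if $U$ belongs to the degeneracy locus
$$
A_\omega=\{U\in B_0\ |\ {\rm corank}(\omega_U)\ge k\}.
$$

\begin{prop}
\label{prop:Fano}
For general $\omega$, the variety $A_\omega$ is nonempty, irreducible and rationally connected.
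\end{prop}

\begin{proof}
Suppose that $A_\omega$ is empty. If $k=3$, the kernel $N_u\subset V$ of $\omega(u,\cdot,\cdot)$ is then a plane containing $u$ for all $u\ne 0$. Since $v\in N_u$ implies $u\in N_v$, the nonconstant morphism $\P(V)\to\Gr(2,V)$, $[u]\mapsto N_u$, contracts the lines $\P(N_u)$. This is impossible. If $k=4$, take $\Lambda=\C\omega$. Then $Y_\Lambda$ is a projective subbundle of $Y$, so $\CH_*(Y_\Lambda)\to\CH_*(Y)$ is injective. By (\ref{eq:diagram}) the cycle class map of the smooth hyperplane section $X$ is injective in all degrees. Since $g-1>2(n-1)$, this contradicts Theorem \ref{thm:diagonal} and Proposition \ref{prop:Hodge}.

The evaluation map from $B_0\times W^\vee$ to the total space of $\cW^\vee$ is a surjective map of vector bundles. Pfaffian varieties are irreducible and Gorenstein, with rational singularities \cite[\S 6.4]{Weyman}. So the universal degeneracy locus $\cA\subset B_0\times W^\vee$ has the same properties. Its general fibre $A_\omega$ is normal, with Gorenstein canonical singularities, and has pure codimension $\binom k2$ in $B_0$. The locus where the corank exceeds $k$ has codimension at least two in $A_\omega$.

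As $\cA$ is irreducible, monodromy permutes the components of $A_\omega$ transitively. They therefore have the same class in $B_0$, a nonzero combination of Schubert classes with nonnegative coefficients. The square of this class is nonzero. Indeed, if $k=3$ it has codimension $3$ in $\P^{n-1}$ and $n-1\ge 6$. If $k=4$ it has codimension $6$ in $\Gr(2,n)$, and a Schubert class of codimension at most $n-2$ in $\Gr(2,n)$ has nonzero square. So any two components meet. Since $A_\omega$ is normal, it is irreducible.

Put $L=\det\cQ$. On the open subset of $A_\omega$ where the corank is $k$, the kernels form a subbundle $\cR\subset\cQ$, and the normal bundle in $B_0$ is $N=\bigwedge^2\cR^\vee\otimes L$. The Pfaffian of the induced form on $\cQ/\cR$ gives an isomorphism $\det(\cQ/\cR)\cong L^{\otimes(m-k)/2}$. Hence
$$
c_1(N)=\Big((k-1)\Big(\frac{m-k}{2}-1\Big)+\binom k2\Big)c_1(L)=\frac{(k-1)(n-k)}{2}\,c_1(L).
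$$
Since $K_{B_0}=-n\,c_1(L)$, the canonical class of $A_\omega$ is $-3c_1(L)$ if $k=3$, and $(\frac n2-6)c_1(L)$ if $k=4$. So $A_\omega$ is a Fano variety with canonical singularities. Such a variety is rationally connected \cite{Zhang,HM}.
\end{proof}

\begin{thm}
\label{thm:even}
Suppose that $k=3$ and $n\ge 8$ is even, or that $k=4$ and $n\in\{8,10\}$. If $X=G\cap\P_\Lambda$ with $\dim\Lambda=c\ge 1$, then $\CH_l(X)\to\CH_l(G)$ is an isomorphism for all $l<n-c$.
\end{thm}

\begin{proof}
By Theorem \ref{thm:general} with $i=k-1$, it suffices to prove that $\CH_0(\cT_\Lambda)=\Q$ for every $\Lambda$. Write $\P^\vee=\P(W^\vee)$ and $\cT=\cT_{W^\vee}$. The variety $\cT$ is a projective bundle over $B$, so it is smooth and irreducible. The general fibre of $\cT\to\P^\vee$ is smooth, and a dense open subset of it is a $\P^{k-1}$-bundle over an open subset of $A_\omega$. By Proposition \ref{prop:Fano} the map $\cT\to\P^\vee$ is surjective, with rationally connected general fibre.

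By Hironaka's theorems on flattening and resolution, there is a sequence of blowups with smooth centres $P'\to\P^\vee$ such that the strict transform $\cT'$ of $\cT$ is flat over $P'$. Every fibre of $\cT'\to P'$ has $\CH_0=\Q$. To see this, restrict the family to a general smooth curve through the given point of $P'$. By flatness, any two points of the fibre lie on sections after a finite base change. These sections are rationally equivalent on the geometric generic fibre, and rational equivalence specialises \cite[\S 20.3]{Fulton}.

A proper surjective morphism whose closed fibres have $\CH_0=\Q$ induces an isomorphism on $\CH_0$. We apply this, over $\P(\Lambda)\subset\P^\vee$, to each of the blowups and to $\cT'\to P'$. It follows that the inverse image of $\P(\Lambda)$ in $\cT'$ has $\CH_0=\Q$. As it maps onto $\cT_\Lambda$, we obtain $\CH_0(\cT_\Lambda)=\Q$.
\end{proof}

Corollary \ref{cor:odd} and Theorem \ref{thm:even} give the isomorphisms in part a) of the theorem in the introduction.

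\subsection{Applications}

From now on $(k,n)$ is one of the pairs listed in part a).

\begin{thm}
\label{thm:coniveau}
Let $X\subset G$ be a smooth linear section of codimension $c$ and dimension $d$, with $1\le c\le n$.
\begin{enumerate}
\item[a)] We have $\CH_l(X)_{\rm hom}=0$ for all $l<n-c$.
\item[b)] If $d>2(n-c)$, then $H^d(X)=N^{n-c}H^d(X)$, the Hodge coniveau of $H^d(X)$ equals $n-c$, and $\CH_{n-c}(X)_{\rm hom}\ne 0$.
\end{enumerate}
\end{thm}

\begin{proof}
For $l<n-c$ the composition $\CH_l(X)\to\CH_l(G)\to H_{2l}(G)$ is injective. It factors through $H_{2l}(X)$, which proves a). Algebraic classes in $H^d(X)$ are supported in codimension $d/2$. So if $d>2(n-c)$, Theorem \ref{thm:diagonal} gives $H^d(X)=N^{n-c}H^d(X)$, and the Hodge coniveau is at least $n-c$. By Proposition \ref{prop:Hodge} it is equal to $n-c$. The last statement follows from Theorem \ref{thm:diagonal} with $\gamma=n-c+1$.
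\end{proof}

For $c=1$, part a) is the conjecture (\ref{eq:conjecture}). We say that the generalised Hodge conjecture holds for $X$ if, for all $j$ and $\gamma$, every rational sub-Hodge structure of $H^j(X)$ of Hodge coniveau at least $\gamma$ is contained in $N^\gamma H^j(X)$.

\begin{cor}
The generalised Hodge conjecture holds for a very general linear section $X\subset G$ of codimension $c$, with $1\le c\le n$.
\end{cor}

\begin{proof}
Only $H^d(X)$ can contain classes that are not algebraic. If $d\le 2(n-c)$, it is spanned by algebraic classes by Theorems \ref{thm:diagonal} and \ref{thm:coniveau}. Suppose that $d>2(n-c)$. We claim that $H^d_{\rm van}(X)$ is a simple Hodge structure.

The monodromy group of a Lefschetz pencil acts absolutely irreducibly on the vanishing cohomology. It is either finite or Zariski dense in the orthogonal or symplectic group of the intersection form \cite[\S 4.4]{Deligne80}. If it were finite, the Hodge decomposition would be flat. By irreducibility there would be a single Hodge type, contrary to Proposition \ref{prop:Hodge}. In the orthogonal case the rank is at least three, since in rank two the form would be definite and the group finite. So every subgroup of finite index of the monodromy group acts irreducibly. For very general $X$, every sub-Hodge structure is stable under such a subgroup \cite[Prop. 7.5]{Deligne72}. This proves the claim.

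Let $H\subset H^d(X)$ be a sub-Hodge structure. If its projection to $H^d_{\rm van}(X)$ is zero, it consists of algebraic classes. Otherwise the projection is surjective, so $H$ has Hodge coniveau $n-c$, and $H\subset N^{n-c}H^d(X)$ by Theorem \ref{thm:coniveau}.
\end{proof}

\begin{rmk}
If $d=2(n-c)+2$, Theorem \ref{thm:coniveau} and the Lefschetz theorem on $(1,1)$-classes imply the Hodge conjecture for every smooth $X$. This applies to the sections of codimension $4$, $3$ and $2$ of $\Gr(3,7)$, $\Gr(3,8)$ and $\Gr(3,9)$ respectively, and to the sections of codimension $2$ of $\Gr(4,8)$.
\end{rmk}

\begin{rmk}
\label{rmk:limit}
If $n$ is even and $k\le 7$ we can take $i=k-1$ in Theorem \ref{thm:general}, so the only group in (\ref{eq:conjecture}) that may remain is $\CH_{n-2}(X)_{\rm hom}$. The argument of Section \ref{subsec:even} does not reach it for $k=4$ and $n\ge 12$, because $A_\omega$ is no longer a Fano variety. For $k\ge 6$ the choice $i=k$ gives $\kappa<0$, and Proposition \ref{prop:support} does not apply.
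\end{rmk}

\end{document}
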